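\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\p{\partial}
\def\vr{\varrho}
\def\R{\mathbb R}
\def\eps{\epsilon}
\def\div{\operatorname{div}}
\def\cA{\mathcal A}
\def\cR{\mathcal R}
\def\cY{\mathcal Y}
\def\cN{\mathcal N}
\def\m{\mathsf m}
\def\M{\mathsf M}
\def\Dir{\mathsf D}
\def\tL{\widetilde L}
\def\ap{{\mathrm a}}
\def\jq{\langle q\rangle}
\newcommand{\K}[1]{\llbracket #1\rrbracket}

\begin{document}
\title[Compressible liquid crystals at critical regularity]{Global solutions with critical regularity for Ericksen-Leslie's parabolic-hyperbolic liquid crystal model in compressible flow}
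\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Luo and Tang proved that the compressible inertial Ericksen-Leslie system in $\R^N$, $N=2,3$, has global solutions with a uniform energy bound, provided the director is damped and the data are small in $H^s$ with $s>\frac N2+1$. We prove global existence when the density perturbation and the first derivatives of the director are small in $B^{N/2}_{2,1}$ and the velocity is small in $B^{N/2-1}_{2,1}$. The uniform bound for small $H^s$ data holds for every $s>\frac N2$ and fails for $0\le s\le\frac N2$. Solutions are unique for $s>\frac{N+1}2$ and for $s=2$. Our condition on the Leslie coefficients is also necessary, except possibly in the undamped three-dimensional case. In particular, damping cannot be removed in two dimensions: without it the equilibrium is nonlinearly unstable in $H^s$ for every $s>\frac12$.
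\end{abstract}
\maketitle

\section{Introduction}

\subsection{The compressible model with inertia}
In the theory of Ericksen \cite{E} and Leslie \cite{L}, a compressible nematic is described by a density $\rho=1+\vr$, a velocity $u$ and a director $d\in\mathbb S^{N-1}$. With the one-constant Oseen-Frank energy, the equations on $\R^N\times\R^+$, $N=2,3$, are
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\p_t\rho+\div(\rho u)=0,\\
&\p_t(\rho u)+\div(\rho u\otimes u)+\nabla p(\rho)=\div\big(S_d(\nabla u,\dot d)+\Sigma(\nabla d)\big),\\
&\rho\ddot d=\Delta d+(|\nabla d|^2-\rho|\dot d|^2)d+g_d(\nabla u,\dot d).
\end{aligned}\right.
\end{equation}
A dot stands for $D_t=\p_t+u\cdot\nabla$, our convention is $(\nabla u)_{ij}=\p_ju_i$, and $\Sigma(F)=\frac12|F|^2I-F^\top F$. Let $G$ be a matrix with symmetric part $A$ and skew part $\Omega$, and let $w\in\R^N$. With $\Pi_d=I-d\otimes d$ and $n=\Pi_dw-\Omega d$, we set
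\begin{align*}
S_d(G,w)={}&\xi(\operatorname{tr}A)I+\mu_1(d\cdot Ad)d\otimes d+\mu_2n\otimes d+\mu_3d\otimes n\\
&+\mu_4A+\mu_5Ad\otimes d+\mu_6d\otimes Ad,\\
g_d(G,w)={}&\lambda_1n+\lambda_2\Pi_dAd-(d\cdot w)d.
\end{align*}
The last term vanishes for $w=\dot d$. It is included because filtered versions of $\dot d$ are not orthogonal to $d$. The coefficients obey
\begin{equation}\label{Parodi}
\lambda_1=\mu_2-\mu_3,\qquad \lambda_2=\mu_5-\mu_6,\qquad \mu_2+\mu_3=\mu_6-\mu_5.
\end{equation}
Thus \eqref{EL} is the system of Jiang, Luo and Tang \cite{JLT}, with the Lagrange multiplier written out. We take $p$ smooth on $(0,\infty)$ with $c_*^2:=p'(1)>1$. This covers the law $p=a\rho^\gamma$, $a>1$, $\gamma\ge1$, of \cite{JLT}. Outside Section \ref{S6} and its consequences, only $p'(1)>0$ is used.

The dissipation is the quadratic form $\cR_d(G,w)=S_d(G,w):G-g_d(G,w)\cdot w$. Throughout the paper the momentum equation is assumed to be parabolic:
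\begin{equation}\label{P}\tag{P}
\cR_d(b\otimes\zeta,0)>0\qquad\text{for all }b,\zeta\in\R^N\setminus\{0\}.
\end{equation}
For global existence we use the Legendre-Hadamard condition
\begin{equation}\label{D}\tag{D}
\cR_d(b\otimes\zeta,w)>0\qquad\text{whenever }(b\otimes\zeta,w)\ne0.
\end{equation}
By rotation invariance, neither condition depends on the unit vector $d$.

\subsection{Previous results: incompressible model}
For the model without inertia, Wang, Zhang and Zhang \cite{WZZ} characterized the coefficients for which the dissipation is pointwise nonnegative. With inertia, Jiang and Luo \cite{JL} obtained small global classical solutions when $\lambda_1<0$. For $\lambda_1=\lambda_2=0$ and small localized data, global regularity in three dimensions is due to Cai and Wang \cite{CW} and to Huang, Jiang, Luo and Zhao \cite{HJLZ1}. For the simplified planar system, Huang, Jiang and Zhao \cite{HJZ} proved almost global existence, and X.~Wang \cite{W} proved global existence.

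\subsection{Previous results: compressible model}
Write
\[
\omega=\dot d,\qquad F=\nabla d,\qquad U=(\vr,u,\omega,F).
\]
Initial data always satisfy $|d^{in}|=1$ and $d^{in}\cdot\omega^{in}=0$. The closest earlier result is \cite[Theorem 1.2]{JLT}. It assumes $s>\frac N2+1$ and
\begin{equation}\label{old}
\mu_1\ge0,\quad\mu_4>0,\quad\tfrac12\mu_4+\xi\ge0,\quad\lambda_1<0,\quad\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\ge0.
\end{equation}
For small $\|U^{in}\|_{H^s}$ it gives a unique global solution with
\begin{equation}\label{bound}
\sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\|\nabla u\|_{H^s}^2\,dt\le C\|U^{in}\|_{H^s}^2.
\end{equation}
Guo, Jiang, Li, Luo and Tang \cite{GJLLT} made this uniform in the Mach number, at the same regularity and under \eqref{old}. Huang, Jiang, Luo and Zhao \cite{HJLZ2} treated the simplified undamped system in three dimensions, for data small in a high order weighted norm.

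Critical Besov spaces were introduced for the compressible Navier-Stokes equations by Danchin \cite{Da}. They were used for liquid crystals without inertia in \cite{HW,BCWY}. Adogbo and Danchin \cite{AD1,AD2} reach critical regularity for classes of hyperbolic-parabolic systems with additional structure. The obstacle in \eqref{EL} is the director wave speed $\rho^{-1/2}$, which is neither smoothed by viscosity nor Lipschitz at this regularity.

\subsection{Main results of this paper}
We put $\sigma=\frac N2$ and write $B^s_q$ for the inhomogeneous Besov space $B^s_{2,q}(\R^N)$. Thus $B^s_2=H^s$, and $H^s\subset B^\sigma_1\subset L^\infty$ for $s>\sigma$. The $L^r(\R^N)$ norm is $\|\cdot\|_r$. A datum is called \emph{smooth} if $\inf\rho>0$ and $(\vr,u,\omega,d-d_\infty)\in H^\infty$ for a constant $d_\infty$. A smooth solution is a continuous curve of such data solving \eqref{EL}. Constants may depend on $p$, the Leslie coefficients and the regularity indices.

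\begin{theorem}[Global existence]\label{T1}
Assume \eqref{D} and let $s>0$. There are $\eps,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\alpha:=\|(\vr^{in},\omega^{in},\nabla d^{in})\|_{B^{N/2}_{2,1}}+\|u^{in}\|_{B^{N/2-1}_{2,1}}\le\eps$, then \eqref{EL} has a global solution with
\begin{gather*}
(\vr,\dot d,\nabla d)\in C_b(\R^+;B^{N/2}_{2,1}),\qquad u\in C_b(\R^+;B^{N/2-1}_{2,1}),\\
\nabla u\in(L^1+L^2)(\R^+;B^{N/2}_{2,1}).
\end{gather*}
These norms are at most $C\alpha$. The solution is smooth if the datum is smooth.
\item[(ii)] If $\|U^{in}\|_{B^{N/2}_{2,1}}\le\eps$ and $U^{in}\in H^s$, then there is such a solution with $U\in C(\R^+;H^s)$ which satisfies \eqref{bound}. The $H^s$ norm of the datum may be arbitrarily large.
\end{enumerate}
\end{theorem}

Condition \eqref{D} is strictly weaker than \eqref{old}; its explicit form is \eqref{explicit} below.

\begin{theorem}[Uniqueness]\label{T2}
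Let $s>\frac32$ if $N=2$, and $s\ge2$ if $N=3$. For each datum there is at most one solution on $[0,T]$ with $U\in L^\infty H^s$, $\nabla u\in L^2H^s$ and $\inf\rho>0$.
\end{theorem}

In view of the results for localized data, one may hope to drop the damping. In the plane this is impossible.

\begin{theorem}[Instability without damping]\label{T3}
Let $N=2$ and $\lambda_1=\lambda_2=0$. For every $s>\frac12$, $n\in\mathbb N$ and $\delta>0$ there is a smooth solution on some interval $[0,T]$ with
\[
\|(U^{in},d^{in}-e_1)\|_{H^n}\le\delta,\qquad\|\nabla d(T)\|_{H^s}\ge\delta^{-1}.
\]
\end{theorem}

We say that $(\mathrm G_s)$ holds if there are $\eps,C>0$ such that every smooth datum with $\|U^{in}\|_{H^s}\le\eps$ has a global smooth solution satisfying \eqref{bound}.

\begin{theorem}[Optimal range]\label{T4}
Let $s\ge0$. If $N=3$, assume $(\lambda_1,\lambda_2)\neq(0,0)$. Then $(\mathrm G_s)$ holds if and only if $s>\frac N2$ and \eqref{D} holds. For $s\le\frac N2$, property $(\mathrm G_s)$ fails in the excluded case as well.
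\end{theorem}

\begin{remark}
Two questions are not decided here. One is the uniqueness of the solutions of Theorem \ref{T1} below the regularity of Theorem \ref{T2}. The other is $(\mathrm G_s)$ for $N=3$, $\lambda_1=\lambda_2=0$ and $s>\frac32$. Optimality in Theorem \ref{T4} refers to the scale used in \cite{JLT}, in which all components of $U$ have the same regularity.
\end{remark}

We describe the ideas of the proofs. Commuting a Fourier multiplier with $\rho\ddot d-\Delta d$ costs $\|\nabla\rho\|_\infty$. We use instead a high-pass filter built from resolvents of the wave generator itself, so that only $D_t\rho=-\rho\div u$ and $\nabla u$ enter the commutator. Measuring regularity through the generator is in the spirit of Kato \cite{Kato}. The point of Lemma \ref{filter} is that this filter obeys tame estimates at each fixed scale and stays close to the flat filter. Hence the cancellation between the Leslie stress and the kinematic transport survives. Dissipation of $\vr$ and $F$ is recovered by cross terms, as in \cite{Ka,JLT}.

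For uniqueness, a naive difference estimate loses a derivative. We avoid the loss by writing the worst terms as time derivatives and correcting $\log\rho$, a device related to the effective viscous flux \cite{Hoff,De}. The instability is produced by a long, almost planar director pulse. Weakly nonlinear geometric optics (see \cite{JMR}) leads to a nonlocal transport equation, whose solutions we show to steepen without bound.

Section \ref{S2} contains the basic energy law, and Section \ref{S3} the a priori estimate. Theorems \ref{T1}--\ref{T4} are proved in Sections \ref{S4}--\ref{S7}, in this order.

\section{Basic energy law}\label{S2}

Put $G=\nabla u$, $S=S_d(G,\omega)$ and $g=g_d(G,\omega)$. Since $\div\Sigma(F)=-F^\top\div F$, the system reads
\begin{equation}\label{sys}
\begin{aligned}
D_t\vr+\div u&=-\vr\div u,&\qquad \p_tu+c_*^2\nabla\vr-\div S&=f_u,\\
D_t\omega-\rho^{-1}\div F&=g+f_\omega,&D_tF-\nabla\omega&=-FG,
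\end{aligned}
\end{equation}
where
\begin{align*}
f_u&=-u\cdot\nabla u-\rho^{-1}F^\top\div F+(\rho^{-1}-1)\div S+(c_*^2-\rho^{-1}p'(\rho))\nabla\vr,\\
f_\omega&=(\rho^{-1}-1)g+(\rho^{-1}|F|^2-|\omega|^2)d.
\end{align*}

\begin{lemma}\label{local}
Every smooth datum has a unique maximal smooth solution. It continues past any finite time up to which $\|U\|_{H^3}$ and $\|1/\rho\|_\infty$ stay bounded.
\end{lemma}

\begin{proof}
We use Kawashima's local theorem \cite[Chapter II]{Ka} for systems
\[
A^0\p_tV+A^j\p_jV=f_1(V,u,\nabla u),\qquad B^0\p_tu-B^{jk}\p_j\p_ku=f_2(V,u,\nabla V,\nabla u).
\]
Here the matrices are symmetric and smooth in $(V,u)$, and $A^0$, $B^0$ and $B^{jk}\zeta_j\zeta_k$ $(\zeta\ne0)$ are positive definite. For $N\le3$, an $H^3$ perturbation of a constant solution has a unique solution in $C([0,T];H^3)$ with $\nabla u\in L^2H^3$. The time $T$ depends only on the $H^3$ norm and on a compact set of states containing the datum. Higher regularity persists by the usual Moser estimates.

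Extend the coefficients of $S_d,g_d$ smoothly to $d\in\R^N$, keeping the symmetry and ellipticity of the viscous operator, so that they depend only on $d/|d|$ near the sphere. (The symmetry is shown below.) Then \eqref{sys} and $D_td=\omega$ have the above form with $V=(\vr,d,\omega,F)$. The constraints propagate, because $D_t(F-\nabla d)=-(F-\nabla d)G$ and because $\chi=\frac12(|d|^2-1)$ solves
\[
\rho\ddot\chi+\dot\chi-\Delta\chi=2(|F|^2-\rho|\omega|^2)\chi
\]
with zero data. Finally, $\|d-d_\infty\|_2$ is controlled through $\p_td=\omega-Fu$.
\end{proof}

By \eqref{Parodi}, $S_d(G,w):\Omega'=g_d(G,w)\cdot\Omega'd$ for every skew matrix $\Omega'$. It follows, using \eqref{Parodi} again, that the bilinear form $S_d(G,w):G'-g_d(G,w)\cdot w'$ is symmetric and that
\begin{align*}
\cR_d(G,w)={}&\xi(\operatorname{tr}A)^2+\mu_4|A|^2+\mu_1(d\cdot Ad)^2+(\mu_5+\mu_6)|Ad|^2\\
&-2\lambda_2n\cdot Ad-\lambda_1|n|^2+(d\cdot w)^2.
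\end{align*}
Minimizing over $n\perp d$, we see that \eqref{D} holds exactly when $\lambda_1<0$ and
\begin{equation}\label{explicit}
\xi(\operatorname{tr}A)^2+\mu_4|A|^2+\big(\mu_1-\tfrac{\lambda_2^2}{\lambda_1}\big)(d\cdot Ad)^2+\big(\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\big)|Ad|^2>0
\end{equation}
for all nonzero $A=\frac12(b\otimes\zeta+\zeta\otimes b)$. For these matrices $2|A|^2=|b|^2|\zeta|^2+(\operatorname{tr}A)^2$, so \eqref{old} implies \eqref{D}. As \eqref{D} is an open condition, the converse is false.

\begin{lemma}\label{coercive}
There is $c>0$ such that, if $|d|=1$ and $\|\nabla d\|_2+\|\nabla d\|_\infty$ is small, then $\int\cR_d(\nabla v,0)\ge c\|\nabla v\|_2^2$ for all $v\in H^1$. Under \eqref{D}, we also have
\[
\int\cR_d(\nabla v,w)\,dx\ge c\big(\|\nabla v\|_2^2+\|w\|_2^2\big),\qquad v\in H^1,\ w\in L^2.
\]
\end{lemma}

\begin{proof}
We prove the second claim; the first is the same argument with $w=0$. For constant $d$ it follows from Plancherel's theorem. If $N=3$, Sobolev's inequality gives a unit vector $d_\infty$ with $\|d-d_\infty\|_\infty\lesssim\|\nabla d\|_2+\|\nabla d\|_\infty$, and we conclude by perturbation.

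If $N=2$, then $d$ need not be close to a constant. Finsler's lemma \cite{Fi} says that a real quadratic form which is positive on the nontrivial zeros of a second form becomes positive definite after adding a suitable multiple of the second. Hence $\cR_d(G,w)+\kappa\det G$ is positive definite for some $\kappa\in\R$. By rotation invariance, $\kappa$ can be taken independent of $d$. It remains to note that $\int\det\nabla v=0$.
\end{proof}

\begin{proposition}\label{basic}
Assume \eqref{D}. A smooth solution on $[t_0,t_1]$ for which $\|\vr\|_\infty+\|F\|_2+\|F\|_\infty$ stays small satisfies
\[
\|U\|_{L^\infty L^2}+\|(G,\omega)\|_{L^2L^2}\lesssim\|U(t_0)\|_2.
\]
\end{proposition}

\begin{proof}
As in \cite{JLT}, test the second and third equations of \eqref{EL} with $u$ and $\omega$. With $\mathcal H(\rho)=\rho\int_1^\rho r^{-2}(p(r)-p(1))\,dr\approx\vr^2$, this gives
\[
\frac d{dt}\int\Big(\mathcal H(\rho)+\tfrac12\rho|u|^2+\tfrac12\rho|\omega|^2+\tfrac12|F|^2\Big)dx+\int\cR_d(G,\omega)\,dx=0.
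\]
Now apply Lemma \ref{coercive}.
\end{proof}

\section{A priori estimate}\label{S3}

Fix an even integer $m\ge4$. For a scale $0<h\le1$, which is suppressed in the notation, set
\[
\K f_l=\big\|\min\{1,h|\zeta|\}^l\hat f\big\|_2,\qquad\K f=\K f_m,\qquad Q_0=(-h^2\Delta)^{m/2}(1-h^2\Delta)^{-m/2}.
\]
Let $\bar f=\chi(hD)f$, where $\chi\in C_c^\infty$ is radial and equals $1$ near the origin. Then
\[
\K f_l\approx\|f-\bar f\|_2+h^l\|\nabla^l\bar f\|_2,\qquad\K f\approx\|Q_0f\|_2,\qquad\K f\le\K f_{m-1}.
\]
We shall often use the Gagliardo-Nirenberg-Moser inequality
\begin{equation}\label{Moser}
\Big\|\prod_i\p^{\alpha_i}f_i\Big\|_2\lesssim\sum_i\|\nabla^lf_i\|_2\prod_{k\ne i}\|f_k\|_\infty,\qquad l=\sum_i|\alpha_i|.
\end{equation}
The constants in the next two lemmas do not depend on $h$. By scaling we take $h=1$ in their proofs.

\begin{lemma}\label{Leibniz}
For $a,f\in\R+H^\infty$ and smooth $\Psi$,
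\begin{gather*}
\K{af}\lesssim\|a\|_\infty\K f+\K a\|f\|_\infty,\qquad\K{\Psi(f)}\le C(\Psi,\|f\|_\infty)\K f,\\
\|[Q_0,a]f\|_2\lesssim h\|\nabla a\|_\infty\K f_{m-1}+\K a\|f\|_\infty.
\end{gather*}
\end{lemma}

\begin{proof}
For the first two bounds, replace $a,f$ by $\bar a,\bar f$, estimate the error in $L^2$, and use \eqref{Moser}. For the third, let $P_0=(1-\Delta)^{-m/2}$. The kernels of $P_0$ and $Q_0-1$ have finite first moments, so their commutators with $a$ have norm $O(\|\nabla a\|_\infty)$ on $L^2$. We may therefore replace first $f$ by $\bar f$, and then $a$ by $\bar a$. Finally,
\[
[Q_0,\bar a]\bar f=P_0[(-\Delta)^{m/2},\bar a]\bar f+[P_0,\bar a](-\Delta)^{m/2}\bar f.
\]
To the first term apply \eqref{Moser} with $l=m-1$ and the factors $\nabla\bar a$, $\bar f$.
\end{proof}

We now construct the adapted filter. On the exterior algebra of $\R^N$, let $\mathsf J_k=e_k\wedge{}+\iota_{e_k}$. These matrices are symmetric, and $\Dir=\sum\mathsf J_k\p_k$ satisfies $\Dir^2=\Delta$. Let $\m$ be multiplication by $\rho$ on scalars and the identity on forms of positive degree. Define
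\[
\cA=\m^{-1}\Dir,\qquad R_\pm=(1\mp h\cA)^{-1},\qquad E_\pm=1-R_\pm=\mp h\cA R_\pm,\qquad Q=(E_+E_-)^{m/2}.
\]
For $\vr=0$ we have $Q=Q_0$. We omit the signs $\pm$, so that $E^a$ denotes any product of $a$ factors $E_\pm$, and similarly for $R$.

\begin{lemma}\label{filter}
Let $\vr,f$ and the matrices $\M=(\M_1,\dots,\M_N)$ belong to $H^\infty$. If $\|\vr\|_\infty$ is small enough, depending on $m$, and $a+b=m-1$, then
\begin{align}
\|(Q-Q_0)f\|_2&\lesssim\|\vr\|_\infty\K f+\K\vr\|f\|_\infty,\label{f1}\\
\|E^aR(h\M\cdot\nabla)RE^bf\|_2&\lesssim\|\M\|_\infty\K f+\big(\K\M+\|\M\|_\infty\K\vr\big)\|f\|_\infty.\label{f2}
\end{align}
\end{lemma}

\begin{proof}
A bar on an operator means that $\vr$ is replaced by $\bar\vr$. The operator $(1\mp\Dir)^{-1}=(1\pm\Dir)(1-\Delta)^{-1}$ has an integrable kernel and maps $L^2$ to $H^1$. Expand $R_\pm=(\m\mp\Dir)^{-1}\m$ in a Neumann series. This shows that $R$ and $\bar R$ are bounded on $L^\infty$ and from $L^2$ to $H^1$. Since $\|\bar\vr\|_{W^{1,\infty}}\lesssim\|\vr\|_\infty$, it also shows that $\bar R$ is bounded on $W^{1,\infty}$. By ellipticity, these operators preserve $H^\infty$.

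The resolvent identity reads
\begin{equation}\label{res}
R-\bar R=R\,\m^{-1}(\m-\bar\m)\bar E.
\end{equation}
Let $P$ be a product of factors $R$ and $E$, and let $P_0$ be its value at $\vr=0$. Telescoping gives
\begin{equation}\label{tele}
\|(P-\bar P)v\|_2\lesssim\K\vr\|v\|_\infty,\qquad\|P-P_0\|_{2\to2}+\|\bar P-P_0\|_{2\to2}\lesssim\|\vr\|_\infty.
\end{equation}
Every term of $\bar\cA^m-\Dir^m$ contains a factor $\bar\m^{-1}-1$. So \eqref{Moser} gives
\begin{equation}\label{power}
\|(\bar\cA^m-\Dir^m)v\|_2\lesssim\|\vr\|_\infty\|\nabla^mv\|_2+\K\vr\|v\|_\infty.
\end{equation}
With $P=(-R_+R_-)^{m/2}$ we have $Q=P\cA^m$, and hence
\[
(Q-Q_0)f=(Q-Q_0)(f-\bar f)+(Q-\bar Q)\bar f+\bar P(\bar\cA^m-\Dir^m)\bar f+(\bar P-P_0)\Dir^m\bar f.
\]
Now \eqref{f1} follows from \eqref{tele} and \eqref{power}.

For \eqref{f2} we make four replacements, from right to left.
\begin{itemize}
\item Replacing $f$ by $\bar f$ costs $\|\M\|_\infty\K f$, because $\nabla R$ is bounded on $L^2$.
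\item Replacing $RE^b$ by $\bar R\bar E^b$ costs $\|\M\|_\infty\K\vr\|f\|_\infty$. Here we use \eqref{tele}, and the fact that the right side of \eqref{res} begins with $R$.
\item Replacing $\M$ by $\bar\M$ costs $\K\M\|f\|_\infty$, because $\|\nabla\bar R\bar E^b\bar f\|_\infty\lesssim\|f\|_\infty$.
\item Replacing $E^aR$ by $\bar E^a\bar R$ costs $\K\vr\|\M\|_\infty\|f\|_\infty$, by \eqref{tele}.
\end{itemize}
Up to sign, what remains is $\bar R^{a+1}\bar\cA^a(\bar\M\cdot\nabla)\bar\cA^bv$ with $v=\bar R^{b+1}\bar f$. The differential expression has total order $m$, and $\|v\|_\infty\lesssim\|f\|_\infty$. By \eqref{Moser}, its norm is at most a constant times
\[
\|\M\|_\infty\|\nabla^mv\|_2+\big(\K\M+\|\M\|_\infty\K\vr\big)\|f\|_\infty.
\]
Apply \eqref{power} to $v$ and to $\bar f$, and use $\bar\cA^mv=\bar R^{b+1}\bar\cA^m\bar f$. This gives $\|\nabla^mv\|_2\lesssim\K f+\K\vr\|f\|_\infty$, which proves \eqref{f2}.
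\end{proof}

Let $f_j=\Delta_jf$, $j\ge-1$, be the Littlewood-Paley blocks of $f$. On a time interval $I$ we use the Chemin-Lerner norms $\|f\|_{\tL^rB^s_q}=\|2^{js}\|f_j\|_{L^r(I;L^2)}\|_{\ell^q}$. For a quantity $y$ depending on $t$ and $h$, put
\[
|y|_{r}=\big\|\big(2^{js}\|y|_{h=2^{-j}}\|_{L^r(I)}\big)_{j\ge0}\big\|_{\ell^q}.
\]
For $0<s<l$, Young's inequality for sequences gives
\begin{equation}\label{equiv}
|\K f_l|_r\lesssim\|\nabla f\|_{\tL^rB^{s-1}_q},\qquad\|f\|_{\tL^rB^s_q}\lesssim\|f\|_{L^rL^2}+|\K f_l|_r.
\end{equation}
The paraproduct and remainder estimates of \cite[Chapter 2]{BCD} give, for $s>0$ and $\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$,
\begin{equation}\label{prod}
\|bf\|_{\tL^rB^{s-1}_q}\lesssim\|b\|_{\tL^{r_1}B^\sigma_1}\|f\|_{\tL^{r_2}B^{s-1}_q}+\|b\|_{\tL^{r_3}B^s_q}\|f\|_{\tL^{r_4}B^{\sigma-1}_1}.
\end{equation}
The energy and the dissipation are
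\[
\mathcal E_{s,q}=\|U\|_{\tL^\infty B^s_q},\qquad\mathcal D_{s,q}=\|(G,\omega)\|_{\tL^2B^s_q}+\|\nabla(\vr,F)\|_{\tL^2B^{s-1}_q}.
\]

\begin{proposition}\label{apriori}
Assume \eqref{D}, and let $s>0$ and $q\in\{1,2\}$. There are $\delta,C>0$, independent of $I=[t_0,t_1]$, such that every smooth solution on $I$ with
\begin{equation}\label{small}
\|(\vr,\omega,F)\|_{\tL^\infty B^\sigma_1}+\|u\|_{L^\infty L^2}+\mathcal D_{\sigma,1}\le\delta
\end{equation}
satisfies $\mathcal E_{s,q}+\mathcal D_{s,q}\le C\|U(t_0)\|_{B^s_q}$.
\end{proposition}

\begin{proof}
Take $m>s+1$. Put $\cY=\mathcal E_{s,q}+\mathcal D_{s,q}$ and $\kappa(t)=\|G\|_\infty+\|\omega\|_\infty+\|F\|_\infty^2$.

\emph{Step 1. Nonlinear terms.} Ladyzhenskaya's inequality if $N=2$, and Sobolev's if $N=3$, give
\[
\||F|^2\|_2\lesssim\|F\|_2\|\nabla F\|_{B^{\sigma-1}_1},\qquad\|F\|_\infty^2\lesssim\|F\|_{B^\sigma_1}\|\nabla F\|_{B^{\sigma-1}_1}.
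\]
Hence $\|\kappa\|_{L^2(I)}\lesssim\delta$ and $\|f_\omega\|_{L^2L^2}\lesssim\delta\cY$. Let
\[
y=\K{(\vr,\omega,F,G)},\qquad e_0=\delta y+\kappa\K{(\vr,\omega,F,d)}.
\]
By \eqref{equiv}, $|y|_2+|\K{(\vr,\omega,F,d)}|_\infty\lesssim\cY$, and so $|e_0|_2\lesssim\delta\cY$. Lemma \ref{Leibniz} gives
\begin{equation}\label{Sg}
\K{(S,g)}\lesssim\K{(G,\omega)}+\|(G,\omega)\|_\infty\K d,\qquad\K{(f_\omega,FG,\vr\div u)}\lesssim e_0.
\end{equation}
Consequently
\[
\|(S,g)\|_{\tL^2B^s_q}\lesssim\|(G,\omega)\|_{\tL^2B^s_q}+\delta\cY,\qquad\|S\|_{\tL^2B^\sigma_1}\lesssim\delta,\qquad\|f_\omega\|_{\tL^2B^s_q}\lesssim\delta\cY.
\]
We now apply \eqref{prod} with $(r_1,r_2)=(r_3,r_4)=(\infty,2)$. The only exception is the factor $u-\Delta_{-1}u$ in $u\cdot\nabla U$, for which we take $(r_1,r_2)=(2,\infty)$. We obtain
\begin{equation}\label{sources}
\big\|\big(f_u,\ u\cdot\nabla U,\ \vr\div u,\ FG,\ (\rho^{-1}-1)\div F\big)\big\|_{\tL^2B^{s-1}_q}\lesssim\delta\cY.
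\end{equation}

\emph{Step 2. The filtered equations.} For each component of $d$, regard $\omega$ as a scalar and $F$ as a closed one-form, and let $W=\omega+F$. Then $\cA W=\rho^{-1}\div F+\nabla\omega$, so that
\[
D_tW-\cA W=g+f_\omega-FG.
\]
Moreover $[D_t,\cA]=\M\cdot\nabla$, where $\M_k=(D_t\m^{-1})\mathsf J_k-\m^{-1}\sum_l\mathsf J_l\p_lu_k$. Since $D_t\rho^{-1}=\rho^{-1}\div u$,
\[
\|\M\|_\infty\lesssim\kappa,\qquad\K\M\lesssim\K G+\kappa\K\vr.
\]
As $[D_t,R_\pm]=\pm R_\pm(h\M\cdot\nabla)R_\pm$, the commutator $[D_t,Q]$ is a signed sum of $m$ operators of the form in \eqref{f2}. The same holds for $[D_t,Q_0]$, with $\m$ replaced by the identity.

Put $(\vr_h,u_h,\omega_h)=Q_0(\vr,u,\omega)$ and $Z=QW$. Lemma \ref{filter} and \eqref{Sg} yield
\begin{equation}\label{filtered}
\begin{gathered}
\|D_t\vr_h+\div u_h\|_2+\|D_tZ-\cA Z-Q_0g\|_2\lesssim e_0,\\
\|Z-Q_0W\|_2\lesssim\delta\K{(\vr,W)}.
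\end{gathered}
\end{equation}
For later use we note that \eqref{Sg} and \eqref{filtered} require only $\|(\vr,W)\|_\infty\lesssim\delta$. By Lemma \ref{Leibniz},
\begin{equation}\label{freeze}
\|Q_0S-S_d(\nabla u_h,\omega_h)\|_2+\|Q_0g-g_d(\nabla u_h,\omega_h)\|_2\lesssim e_0+\delta\K{(G,\omega)}_{m-1}.
\end{equation}
Let $e=e_0+\delta\K{(G,\omega)}_{m-1}+\|Q_0f_u\|_{\dot H^{-1}}$. By \eqref{equiv} and \eqref{sources}, $|e|_2\lesssim\delta\cY$.

\emph{Step 3. The energy at one scale.} Test the equations for $\vr_h$, $u_h$ and $Z$ with $c_*^2\vr_h$, $u_h$ and $\m Z$. The pressure terms cancel, and $\langle\m\cA Z,Z\rangle=\langle\Dir Z,Z\rangle=0$. Transport and the time derivative of $\m$ contribute $O(\kappa\|(\vr_h,Z)\|_2^2)$. By \eqref{Sg} and \eqref{filtered}, $\langle Q_0g,\m Z\rangle=\langle Q_0g,\omega_h\rangle+O(ey)$. With \eqref{freeze} we arrive at
\[
\frac12\frac d{dt}\Big(c_*^2\|\vr_h\|_2^2+\|u_h\|_2^2+\langle\m Z,Z\rangle\Big)+\int\cR_d(\nabla u_h,\omega_h)\,dx\lesssim ey.
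\]
The energy in parentheses is comparable to $\K U^2$, by \eqref{filtered}. Apply Lemma \ref{coercive}, integrate in time and take square roots:
\[
\sup_I\K U+\|\K{(G,\omega)}\|_{L^2(I)}\lesssim\K{U(t_0)}+\delta^{-1/2}\|e\|_{L^2(I)}+\delta^{1/2}\|y\|_{L^2(I)}.
\]
We sum over the scales with \eqref{equiv}, and use Proposition \ref{basic} for the low frequencies. This gives
\begin{equation}\label{step3}
\mathcal E_{s,q}+\|(G,\omega)\|_{\tL^2B^s_q}\lesssim\|U(t_0)\|_{B^s_q}+\delta^{1/2}\cY.
\end{equation}

\emph{Step 4. Dissipation of $\vr$ and $F$.} For $j\ge-1$, since $F$ is a gradient,
\begin{align*}
c_*^2\|\nabla\vr_j\|_2^2&=\langle\p_tu_j+c_*^2\nabla\vr_j,\nabla\vr_j\rangle-\tfrac d{dt}\langle u_j,\nabla\vr_j\rangle-\langle\div u_j,\p_t\vr_j\rangle,\\
\|\nabla F_j\|_2^2&=-\langle\p_t\omega_j-\div F_j,\div F_j\rangle+\tfrac d{dt}\langle\omega_j,\div F_j\rangle+\langle\nabla\omega_j,\p_tF_j\rangle.
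\end{align*}
By \eqref{sys} and Step 1, the four functions $\p_tu+c_*^2\nabla\vr$, $\p_t\vr$, $\p_t\omega-\div F$ and $\p_tF$ are bounded in $\tL^2B^{s-1}_q$ by a multiple of $\|(G,\omega)\|_{\tL^2B^s_q}+\delta\cY$. Integrating, using Young's inequality and summing, we get
\[
\|\nabla(\vr,F)\|_{\tL^2B^{s-1}_q}\lesssim\mathcal E_{s,q}+\|(G,\omega)\|_{\tL^2B^s_q}+\delta\cY.
\]
Together with \eqref{step3} this gives $\cY\lesssim\|U(t_0)\|_{B^s_q}+\delta^{1/2}\cY$. The last term is absorbed for small $\delta$.
\end{proof}

\section{Global existence: Proof of Theorem \ref{T1}}\label{S4}

\emph{Step 1. Smooth data which are small in $B^\sigma_1$.} Proposition \ref{apriori} with $(s,q)=(\sigma,1)$ and a continuity argument give
\[
\mathcal E_{\sigma,1}+\mathcal D_{\sigma,1}\le C\|U^{in}\|_{B^\sigma_1}
\]
on the whole lifespan. For small $\eps$, the proposition therefore also applies with the indices $(3,2)$ and $(s,2)$. The first choice and Lemma \ref{local} show that the solution is global. The second gives \eqref{bound}.

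\emph{Step 2. The initial layer.} Consider a smooth datum as in (i). We work on an interval $[0,T]$ inside the lifespan, with $T\le T_1$ for a small constant $T_1$. For $r=1,2$ put
\[
\mathcal Z=\|(\vr,\omega,F)\|_{\tL^\infty B^\sigma_1},\qquad\mathcal U_r=\|u\|_{\tL^\infty B_1^{\sigma+1-2/r}}+\|u\|_{\tL^rB_1^{\sigma+1}}.
\]
Suppose that $\mathcal Z+\mathcal U_1\le\delta$. The lowest frequency block is controlled by Proposition \ref{basic}. From \eqref{Sg} and \eqref{filtered},
\[
\frac d{dt}\big(\|\vr_h\|_2^2+\langle\m Z,Z\rangle\big)^{1/2}\lesssim\K G+(1+\|G\|_\infty)\K{(\vr,\omega,F,d)}.
\]
Integrating and summing over the scales, we find
\begin{equation}\label{layer1}
\mathcal Z\lesssim\alpha+\mathcal U_1+(T_1+\delta)\mathcal Z.
\end{equation}

Next, $\p_tu-\div S_d(G,0)=f$, where $f=f_u-c_*^2\nabla\vr+\div S_d(0,\omega)$. We use \eqref{Sg} and \eqref{prod}, taking $b=\nabla u$ in the term $u\cdot\nabla u$. This gives
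\[
\|f\|_{\tL^rB^{\sigma-1}_1}\lesssim T_1^{1/r}\mathcal Z+\delta\,\mathcal U_r.
\]
Let $a(d)$ denote the coefficients of $S_d$. For $j\ge0$, Lemma \ref{coercive} yields
\[
\tfrac d{dt}\|u_j\|_2+c4^j\|u_j\|_2\lesssim\|f_j\|_2+2^j\|[\Delta_j,a(d)]G\|_2.
\]
Splitting $G$ at frequency $2^{j-3}$, we have
\[
\|[\Delta_j,a(d)]G\|_2\lesssim2^{-j}\|F\|_\infty\sum_{i\ge j-3}\|G_i\|_2+\K d\big|_{h=2^{-j}}\|G\|_\infty.
\]
Young's inequality in time now gives
\begin{equation}\label{layer2}
\mathcal U_r\lesssim\alpha+\|u^{in}\|_{B_1^{\sigma+1-2/r}}+T_1^{1/r}\mathcal Z+\delta\,\mathcal U_r.
\end{equation}

Fix $\delta$ and $T_1$ small. For small $\alpha$, \eqref{layer1}, \eqref{layer2} and continuity give $\mathcal Z+\mathcal U_1\le C\alpha$. They also give a bound for $\mathcal U_2$ which may be large but is independent of $T$.

Suppose that the lifespan $T^*$ were at most $T_1$. By dominated convergence, $\mathcal D_{\sigma,1}$ on $[t_0,T^*)$ would tend to zero as $t_0\uparrow T^*$. Proposition \ref{apriori} would then bound $\|U\|_{H^3}$ up to $T^*$, contradicting Lemma \ref{local}. So $T^*>T_1$. At some time $t_0\le T_1$ we have $\|u(t_0)\|_{B^\sigma_1}\le C\alpha/T_1$, and Step 1 applies from that time on. This proves (i) for smooth data.

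\emph{Step 3. General data.} Write $d^{in}=\Psi(\theta)$. If $N=2$, take $\Psi=(\cos,\sin)$. If $N=3$, then $d^{in}$ is uniformly close to a constant, and we take a local parametrization centered there, so that $\theta\in L^6$. Define $\theta_n\in\R^{N-1}+H^\infty$ by
\[
\nabla\theta_n=\mathbf 1_{\{1/n\le|D|\le n\}}\nabla\theta,
\]
normalized by $\theta_n(0)=\theta(0)$ if $N=2$ and by $\theta_n\in L^6$ if $N=3$. Put
\[
d_n^{in}=\Psi(\theta_n),\qquad(\vr_n^{in},u_n^{in})=\mathbf 1_{\{|D|\le n\}}(\vr^{in},u^{in}),\qquad\omega_n^{in}=\Pi_{d^{in}_n}\mathbf 1_{\{|D|\le n\}}\omega^{in}.
\]
These data are smooth and converge in $L^2_{loc}$. The derivatives of $\Psi$ are bounded and $\|\nabla\theta_n\|_\infty\lesssim\eps$. Hence, by the usual product and composition estimates, each norm occurring in the theorem increases by at most a fixed factor.

The corresponding solutions obey uniform bounds. Locally in time, $\p_t(\vr_n,\omega_n,F_n)$ is bounded in $L^2L^2$, $\p_tu_n$ in $L^1L^2$, $u_n$ in $L^2B^\sigma_1$, and $\p_td_n$ in $L^2L^\infty$. By the Aubin-Lions-Simon and Arzel\`a-Ascoli theorems, along a subsequence $U_n$ converges in $L^2_{loc}$ and $d_n$ converges locally uniformly. In conservation form, $\nabla u_n$ enters the equations linearly, so the limit solves the Cauchy problem. The Chemin-Lerner bounds pass to the limit by Fatou's lemma. They imply the asserted continuity in time, since each block is continuous by the equations and $q<\infty$. \qed

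\section{Uniqueness: Proof of Theorem \ref{T2}}\label{S5}

Take $r=6$ if $N=3$. If $N=2$, take $4<r<\infty$ with $H^{s-1}\subset L^r$. Define $q$ by $\frac1q+\frac1r=\frac12$. Then $2<q\le\frac{2N}{N-1}$, and Sobolev's inequality gives
\begin{equation}\label{emb}
H^1\subset L^q,\qquad H^1\cdot L^r\subset L^2\cap L^q,\qquad L^2\cdot L^r\subset L^{q'},\qquad L^{q'}+L^2\subset W^{-1,q}.
\end{equation}
Consider two solutions with the same datum, indexed by $i=1,2$. A tilde denotes the first minus the second, and $D_t=\p_t+u_1\cdot\nabla$. Constants may depend on the solutions and on $T$. With $\kappa=1+\|(\nabla u_1,\nabla u_2)\|_{H^s}\in L^2(0,T)$, we have
\[
\|U_i\|_\infty+\|\nabla U_i\|_r\lesssim1,\qquad\|\nabla u_i\|_\infty+\|\p_tU_i\|_r\lesssim\kappa.
\]
Since $D_t\tilde d=\tilde\omega-F_2\tilde u$, we have $\tilde d\in L^\infty H^1$. Put
\[
\cN_0=\|(\tilde U,\tilde d)\|_2,\qquad\cN=\cN_0+\|\tilde\vr\|_q,\qquad\mathcal M=\kappa\cN+\|\nabla\tilde u\|_2.
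\]

\emph{Step 1. The $L^2$ estimate.} In the equations for the differences, the terms $\tilde u\cdot\nabla U_2$, $\tilde\vr\,\dot u_2$ and $\tilde\vr\,\dot\omega_2$ are $O(\mathcal M)$ in $L^2$, by \eqref{emb} and H\"older's inequality. In particular,
\begin{equation}\label{diffwave}
\|\rho_1D_t\tilde\omega-\div\tilde F\|_2+\|D_t\tilde F-\nabla\tilde\omega\|_2+\|D_t(\tilde\vr,\tilde d)\|_2\lesssim\mathcal M.
\end{equation}
Likewise $\rho_1D_t\tilde u-\div S_{d_1}(\nabla\tilde u,0)=f+\div H$, with $\|f\|_2\lesssim\mathcal M$ and $\|H\|_2\lesssim\kappa\cN_0$. The energy method and G\aa rding's inequality give
\begin{equation}\label{L2diff}
\cN_0(t)^2+\int_0^t\|\nabla\tilde u\|_2^2\lesssim\int_0^t\kappa^2\cN^2.
\end{equation}

\emph{Step 2. A corrector.} Write $\equiv$ for equality up to terms which are $O(\mathcal M)$ in $W^{-1,q}$. Using $\div\Sigma(F)=-F^\top\div F$ and \eqref{emb}, we get
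\[
\rho_1D_t\tilde u\equiv\div S_{d_1}(\nabla\tilde u,D_t\tilde d)-F_1^\top\div\tilde F.
\]
By \eqref{diffwave} and $\|(D_tF_1)^\top\tilde\omega\|_{q'}\lesssim\kappa\cN_0$, we have $F_1^\top\div\tilde F\equiv\rho_1D_t(F_1^\top\tilde\omega)$. Thus $v=\tilde u+F_1^\top\tilde\omega$ satisfies
\begin{equation}\label{normal}
\rho_1D_tv\equiv\div S_{d_1}(\nabla\tilde u,D_t\tilde d).
\end{equation}

The operator $\mathcal Lz=\Lambda z-\div S_{d_1}(\nabla z,0)$ is strongly elliptic with bounded Lipschitz coefficients. For large $\Lambda$, standard elliptic theory shows that it is an isomorphism $H^1\to H^{-1}$, $H^2\to L^2$ and $W^{1,q}\to W^{-1,q}$. The inverses are compatible and bounded uniformly in time. Define $z$ by
\begin{equation}\label{corr}
\Lambda z+\rho_1v=\div S_{d_1}(\nabla z,\tilde d).
\end{equation}
Then $\|z\|_{H^2}\lesssim\cN_0$, and difference quotients give $\p_tz\in L^2H^1$.

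Apply the operator $f\mapsto\p_tf+\sum_k\p_k(u_{1,k}f)$ to \eqref{corr}. It sends $\rho_1v$ to $\rho_1D_tv$, and it sends $\div H$ to $\div(D_tH+O(|\nabla u_1||H|))$. Since $\|(\nabla z,\tilde d)\|_q\lesssim\cN_0$, we obtain
\[
\Lambda D_tz+\rho_1D_tv\equiv\div S_{d_1}(\nabla D_tz,D_t\tilde d).
\]
Subtracting \eqref{normal} gives $\mathcal L(D_tz-\tilde u)\equiv0$. Hence $\|D_tz-\tilde u\|_{W^{1,q}}\lesssim\mathcal M$.

\emph{Step 3. The density.} The continuity equations give
\[
D_t\big(\log(\rho_1/\rho_2)+\div z\big)=\div(D_tz-\tilde u)-\operatorname{tr}(\nabla z\nabla u_1)-\tilde u\cdot\nabla\log\rho_2.
\]
The right side is $O(\mathcal M)$ in $L^q$. Therefore $\|\tilde\vr(t)\|_q\lesssim\cN_0(t)+\int_0^t\mathcal M$. With \eqref{L2diff} this yields $\cN(t)^2\lesssim\int_0^t\kappa^2\cN^2$, so $\cN=0$ by Gronwall's lemma. \qed

\section{Instability without damping: Proof of Theorem \ref{T3}}\label{S6}

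Let $N=2$ and $\lambda_1=\lambda_2=0$, so that $\mu_2=\mu_3=0$. Write $d=(\cos\phi,\sin\phi)$. The director equation becomes $\rho\ddot\phi=\Delta\phi$, and the stress in \eqref{EL} is
\[
\mathsf T=\mathbb V(\phi)\nabla u+\Sigma(\nabla\phi),\qquad\Sigma(\nabla\phi)=\tfrac12|\nabla\phi|^2I-\nabla\phi\otimes\nabla\phi.
\]
Here $\mathbb V$ is a trigonometric polynomial, and we put $\mathbb V_0=\mathbb V(0)$. We have $(\mathbb V_0(e_1\otimes e_1))e_1=\nu e_1$, where $\nu=\xi+\mu_1+\mu_4+\mu_5+\mu_6>0$ by \eqref{P}. Let $k=(c_*^2-1)/\nu>0$.

The pulse will be described by a profile $\Phi(\tau,q,Y)$ which solves
\begin{equation}\label{profile}
2\Phi_\tau+w\Phi_q=0,\qquad w=-\frac1{2\nu}\int_q^\infty e^{-k(q'-q)}\Phi_q^2\,dq'.
\end{equation}
The variable $Y$ is a parameter. Note that $w_q=kw+\Phi_q^2/2\nu$.

\begin{lemma}\label{steep}
For $\Phi(0)\in C_c^\infty((0,1)\times\R)$, problem \eqref{profile} has a smooth solution for all $\tau\ge0$, compactly supported on bounded time intervals. If $\Phi(0,\cdot,Y)\not\equiv0$ and $0<\beta\le1$, then the $C^{0,\beta}$ seminorm of $\Phi_q(\tau,\cdot,Y)$ is at least $\exp(c\tau^{1/3})$ for some $c>0$ and all large $\tau$.
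\end{lemma}

\begin{proof}
Let $P=\Phi_q$ and $P_0=P(0)$. For $y\in[0,1]$, let $X(\tau,y)$ be the characteristics, $X_\tau=\frac12w\circ X$, and let $J=X_y$. Then $X=1-\int_y^1J$ and $P\circ X=P_0/J$. The problem becomes
\[
J_\tau=\frac k2J\,w\circ X+\frac{P_0^2}{4\nu J},\qquad w\circ X=-\frac1{2\nu}\int_y^1e^{-k(X(y')-X(y))}\frac{P_0^2}J\,dy',\qquad J(0)=1.
\]
This is an ordinary differential equation in every space $C^n_b$ of functions of $(y,Y)$. By the tame product estimates in $C^n_b$, its solution persists while $J$ and $1/J$ are bounded.

Since $2P_\tau+(wP)_q=0$, we have
\[
\frac d{d\tau}\int P^2dq=-\frac12\int w_qP^2dq=-\nu\int w_q^2dq.
\]
Hence $-C\le w\le0$. The function $E=e^{2k(y-X)}$ is therefore nondecreasing in $\tau$ and locally bounded. The equation for $J$ integrates to
\begin{equation}\label{EJ}
EJ^2=1+\frac{P_0^2}{2\nu}\int_0^\tau E\,d\tau'.
\end{equation}
This bounds $J$ and $1/J$ on bounded intervals, so the solution is global.

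Fix $Y$ with $P_0\not\equiv0$. The length $\ell(\tau)=1-X(\tau,0)=\int_0^1J\,dy\ge1$ is nondecreasing, and $E\le e^{2k\ell}$. By \eqref{EJ},
\[
\int_0^\tau(P\circ X)^2d\tau'=2\nu\log\Big(1+\frac{P_0^2}{2\nu}\int_0^\tau E\Big)\lesssim\ell(\tau)+\log(2+\tau).
\]
Where $P_0\ne0$ we have $J=|P_0|/|P\circ X|$. Jensen's inequality gives
\[
\ell(\tau)\ge\int_0^1\frac1\tau\int_0^\tau J\,d\tau'dy\gtrsim\Big(\frac\tau{\ell(\tau)+\log(2+\tau)}\Big)^{1/2}.
\]
Thus $\ell\gtrsim\tau^{1/3}$ for large $\tau$.

Let $M$ be the H\"older seminorm of $P(\tau)$, and let $b=\min\{1,(\nu/\tau M^2)^{1/2\beta}\}$. As $P$ vanishes at $X(\tau,0)$, we have $P^2\le\nu/\tau$ on $[X(\tau,0),X(\tau,0)+b]$. By \eqref{EJ} and the monotonicity of $E$,
\[
J^2\le E^{-1}+\frac\tau{2\nu}(P\circ X)^2J^2.
\]
On the preimage of that interval we therefore have $J^2\le2/E\le2e^{2k(2-\ell)}$. Integrating $J$ over the preimage gives $b\le\sqrt2e^{k(2-\ell)}$. The lower bound for $M$ follows.
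\end{proof}

From now on we use the coordinates $x=x_1$ and $Y=\eta x_2$, with $0<\eta\le1$, and we put $q=x-t$. The symbol $\nabla=(\p_x,\eta\p_Y)$ still denotes the physical gradient. We write $\|\cdot\|$ for the norm of $H^3(\R^2_{x,Y})$ and $\|\cdot\|_{L^r_t}$ for that of $L^r(0,t;H^3(\R^2_{x,Y}))$. If $\upsilon$ is dual to $Y$, the physical frequency is $\zeta=(\zeta_1,\eta\upsilon)$. All estimates are uniform in $\eta$.

For $V=(V_0,V')$, a density and a velocity, let
\[
LV=\big(-\div V',\ -c_*^2\nabla V_0+\div\mathbb V_0\nabla V'\big).
\]
Let $V^\flat$ be the part of $V$ with frequencies $|\zeta|\le1$. For a small fixed $c_0>0$ define
\begin{align*}
\mathcal F(V)&=c_*^2\|V_0\|^2+\|V'\|^2+c_0\big(V',\langle\nabla\rangle^{-2}\nabla V_0\big)_{H^3}\approx\|V\|^2,\\
\mathcal G(V)&=\|\nabla V'\|^2+\|\langle\nabla\rangle^{-1}\nabla V_0\|^2\gtrsim\|V-V^\flat\|^2.
\end{align*}
By \eqref{P} and Young's inequality, $\p_tV=LV$ implies $\frac d{dt}\mathcal F+c\mathcal G\le0$, frequency by frequency. In particular,
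\begin{equation}\label{heat}
|e^{tL(\zeta)}|\lesssim e^{-c|\zeta|^2t}\qquad(|\zeta|\le1).
\end{equation}

\begin{lemma}\label{low}
Let $\p_tV=LV+f_1+f_2+\div(H_1+H_2)$ and $V(0)=0$. Let $T\ge\max\{1,t\}$ and $M=\|f_2\|_{L^1_t}+\|H_2\|_{L^2_t}$. Then
\begin{align*}
\|V^\flat\|_{L^\infty_t}&\lesssim T^{3/4}\|\jq f_1\|_{L^\infty_t}+T^{1/4}\|\jq H_1\|_{L^\infty_t}+M,\\
\|\jq^{-1}V^\flat\|_{L^2_t}&\lesssim T\|\jq f_1\|_{L^\infty_t}+\|\jq H_1\|_{L^2_t}+T^{1/4}M.
\end{align*}
\end{lemma}

\begin{proof}
We use the elementary bounds
\begin{equation}\label{mixed}
\begin{gathered}
\|\langle\upsilon\rangle^3\hat f\|_{L^2_\upsilon L^\infty_{\zeta_1}}\lesssim\|\jq f\|,\\
\|\jq^{-1}V^\flat\|\lesssim\|\langle\upsilon\rangle^3\widehat{V^\flat}\|_{L^2_\upsilon L^1_{\zeta_1}}\lesssim\|V^\flat\|^{1/2}\|\p_xV^\flat\|^{1/2}.
\end{gathered}
\end{equation}
By \eqref{heat} and Young's inequality in time, the contribution of $f_2$ and $H_2$ satisfies $\|V^\flat\|_{L^\infty_t}+\|\p_xV^\flat\|_{L^2_t}\lesssim M$. This gives both terms containing $M$.

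On $\{|\zeta|\le1\}$, the $L^2_{\zeta_1}$ and $L^1_{\zeta_1}$ norms of $e^{-c|\zeta|^2t}$ are $O(t^{-1/4})$ and $O(t^{-1/2})$. The $L^2_{\zeta_1}$ norm of $|\zeta|e^{-c|\zeta|^2t}$ is $O(t^{-3/4})$. Duhamel's formula now gives both terms containing $f_1$ and the first term containing $H_1$.

For the remaining term, extend $H_1$ by zero outside $[0,t]$, pass to the variables $(t,q,Y)$, and take the Fourier transform in time. By Plancherel's theorem and \eqref{mixed}, it suffices to prove
\begin{equation}\label{resolvent}
\sup_{\varsigma,\zeta_2}\int_{|\zeta|\le1}|\zeta|\,\big|\big(i(\varsigma-\zeta_1)-L(\zeta)\big)^{-1}\big|\,d\zeta_1<\infty.
\end{equation}
Up to $O(|\zeta|^2)$, the matrix $L(\zeta)$ is skew-Hermitian for the norm $c_*^2|V_0|^2+|V'|^2$, with eigenvalues $0$ and $\pm ic_*|\zeta|$. By \eqref{heat}, the resolvent is always $O(|\zeta|^{-2})$. A Neumann series therefore bounds it by
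\[
C\sum_{\iota=0,\pm1}\big(|\varsigma-\zeta_1-\iota c_*|\zeta||+|\zeta|^2\big)^{-1}.
\]

Let $b\le\mu\le1$. We claim that the set of $\zeta_1$ with $|\zeta|\le\mu$ and $|\varsigma-\zeta_1-\iota c_*|\zeta||\le b$ has measure $O(\sqrt{b\mu})$. This is clear for $\iota=0$. For $\iota=\pm1$, on this set $|(\varsigma-\zeta_1)^2-c_*^2|\zeta|^2|\lesssim b\mu$. The expression inside is a quadratic polynomial in $\zeta_1$ with leading coefficient $1-c_*^2\ne0$, which proves the claim. Summing over dyadic $b\in[\mu^2,\mu]$, we see that the region $|\zeta|\approx\mu$ contributes $O(\mu^{1/2})$ to \eqref{resolvent}. This is summable over dyadic $\mu\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $\frac12<s\le1$. Choose $\Phi(0)$ as in Lemma \ref{steep}, nonzero and independent of $Y$ for $Y\in[0,1]$. Since $H^s(\R)\subset C^{0,s-1/2}$,
\begin{equation}\label{grow}
\|\Phi_q(\tau)\|_{L^2_YH^s_q}\to\infty\qquad(\tau\to\infty).
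\end{equation}
Fix $K,\tau_0\ge1$. For small $\eps$ put $\eta=K\eps^2$ and $T=\tau_0\eps^{-2}$. In Steps 1--3 the constants may depend on $K$ and $\tau_0$, but not on $\eps$.

\emph{Step 1. The approximate solution.} Evaluating the profiles at $(\eps^2t,x-t,Y)$, set
\[
\vr^\ap=\eps^2w,\qquad u^\ap=\eps^2we_1,\qquad\phi^\ap=\eps\Phi,\qquad\psi^\ap=D_t^\ap\phi^\ap,
\]
where $D_t^\ap=\p_t+u^\ap\cdot\nabla$. On profiles, $D_t^\ap=-\p_q+\eps^2(\p_\tau+w\p_q)$. Put $\mathsf T^\ap=\mathbb V_0\nabla u^\ap+\Sigma(\nabla\phi^\ap)$. Then
\begin{align*}
\p_t\vr^\ap+\div u^\ap&=O(\eps^4),\\
\p_tu^\ap+c_*^2\nabla\vr^\ap-\div\mathsf T^\ap&=\eps^2\p_q\big((c_*^2-1)w-\nu w_q+\tfrac12\Phi_q^2\big)e_1+O(\eps^4),\\
(1+\vr^\ap)D_t^\ap\psi^\ap-\Delta\phi^\ap&=-\eps^3\p_q(2\Phi_\tau+w\Phi_q)+O(\eps^5).
\end{align*}
The explicit terms on the right vanish by \eqref{profile}. The remainders have the stated size in the norm $\|\jq\,\cdot\,\|$, because $w$ and its derivatives decay exponentially in $q$.

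Take the smooth solution for which $(\vr,u,\phi,\dot\phi)$ equals $(\vr^\ap,u^\ap,\phi^\ap,\psi^\ap)$ at $t=0$. Denote the errors by $(\tilde\vr,\tilde u,\tilde\phi,\tilde\psi)$, and put
\[
V=(\tilde\vr,\tilde u),\qquad z(t)=\|(\tilde\psi,\nabla\tilde\phi)\|_{L^\infty_t},\qquad\Gamma(t)^2=\int_0^t\mathcal G(V).
\]
We work on an interval $[0,t]\subset[0,T]$ on which
\begin{equation}\label{boot}
\|V\|_{L^\infty_t}\le\eps^2,\qquad z(t)+\Gamma(t)\le\eps^{7/4}.
\end{equation}
Then $\|(\vr,u)\|\lesssim\eps^2$ and $\|\nabla\tilde u\|_{L^1_t}\lesssim\eps^{3/4}$.

\emph{Step 2. The director error.} The equations are
\begin{align*}
D_t\tilde\psi-\rho^{-1}\Delta\tilde\phi&=-\tilde u\cdot\nabla\psi^\ap-\frac{\tilde\vr\,\Delta\phi^\ap}{\rho(1+\vr^\ap)}+O(\eps^5),\\
D_t\nabla\tilde\phi-\nabla\tilde\psi&=-\nabla(\tilde u\cdot\nabla\phi^\ap)-(\nabla u)^\top\nabla\tilde\phi.
\end{align*}
Apply $\p_{x,Y}^\alpha$ with $|\alpha|\le3$, and test with $\rho\,\p^\alpha\tilde\psi$ and $\p^\alpha\nabla\tilde\phi$. The growth coefficient is $O(\eps^2+\|\nabla\tilde u\|)$, and its time integral is bounded. The sources have norm $O(\eps\|\jq^{-1}V\|+\eps\|\nabla\tilde u\|+\eps^5)$. As $\eps T^{1/2}\lesssim1$, Gronwall's lemma gives
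\begin{equation}\label{zest}
z(t)\lesssim\|\jq^{-1}V^\flat\|_{L^2_t}+\Gamma(t)+\eps^3.
\end{equation}

We also need to control the angle itself. Let $|\phi|_*=\sup_x\|\phi(x,\cdot)\|_{H^3_Y}+\|\p_x\phi\|$. Leibniz's rule gives $\|\phi f\|\lesssim|\phi|_*\|f\|$. From
\[
\p_t\tilde\phi=\tilde\psi-\tilde u\cdot\nabla\phi^\ap-u\cdot\nabla\tilde\phi
\]
we get $\|\tilde\phi\|\lesssim\eps^{-2}(z+\eps^3)$. Therefore
\begin{equation}\label{angle}
|\phi|_*\lesssim\eps+\|\tilde\phi\|^{1/2}z^{1/2}+z\lesssim\eps+\eps^{-1}z\lesssim\eps^{3/4}.
\end{equation}
Expanding in power series, we see that multiplication by $\mathbb V(\phi)-\mathbb V_0$ or by $\cos\phi-1$ has norm $O(|\phi|_*)$ on $H^3$.

\emph{Step 3. The fluid error.} We claim that
\begin{equation}\label{Veq}
\p_tV=LV-(u\cdot\nabla\tilde\vr,0)+f_1+f_2+\big(0,\div(H_1+H_2)\big),
\end{equation}
where
\begin{equation}\label{classes}
\|\jq f_1\|\lesssim\eps^4,\qquad\|\jq H_1\|\lesssim\eps^3+\eps z,\qquad\|f_2\|_{L^1_t}+\|H_2\|_{L^2_t}\lesssim\eps^{5/2}.
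\end{equation}
To see this, divide the momentum equation by $\rho$ and write $\rho^{-1}\nabla p=\nabla(c_*^2\vr+O(\vr^2))$. The terms are distributed as follows.
\begin{itemize}
\item The term $f_1$ collects the remainders of Step 1, $u\cdot\nabla(\vr^\ap,u^\ap)$, $\vr\div u^\ap$ and $(\rho^{-1}-1)\div\mathsf T^\ap$.
\item The term $H_1$ is the sum of $(\mathbb V(\phi)-\mathbb V_0)\nabla u^\ap$ and the part of $\Sigma(\nabla\phi)$ which is bilinear in $(\nabla\phi^\ap,\nabla\tilde\phi)$.
\item The term $f_2$ contains $u\cdot\nabla\tilde u$ and $\vr\div\tilde u$, which are $O(\eps^{11/4})$ in $L^1_t$.
\item The term $H_2$ contains $(\mathbb V(\phi)-\mathbb V_0)\nabla\tilde u$, $\Sigma(\nabla\tilde\phi)$ and the pressure remainder. Their $L^2_t$ norms are $O(\eps^{5/2})$, $O(\eps^{5/2})$ and $O(\eps^3)$.
\end{itemize}
There remains $(\rho^{-1}-1)\div(\mathsf T-\mathsf T^\ap)$, where $\|\mathsf T-\mathsf T^\ap\|_{L^2_t}\lesssim\eps^{7/4}$. The identity $\p^\alpha(b\nabla f)=\nabla(b\,\p^\alpha f)-\p^\alpha f\,\nabla b+[\p^\alpha,b]\nabla f$ gives
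\begin{equation}\label{neg}
\|\langle\nabla\rangle^{-1}(b\nabla f)\|\lesssim\|b\|\,\|f\|.
\end{equation}
So the remaining term has the form $f+\div H$ with $\|(f,H)\|_{L^2_t}\lesssim\eps^{15/4}$, and it can be included in $f_2$ and $H_2$. This proves the claim.

Now differentiate $\mathcal F(V)$ along \eqref{Veq}. The transport term contributes $O(\|u\|\|V\|^2)=O(\eps^6)$. For the main part of $\mathcal F$ this is the usual commutator estimate, and for the cross term it follows from \eqref{neg}. Hence
\begin{equation}\label{Lyap}
\tfrac d{dt}\mathcal F+c\mathcal G\lesssim\|H_1\|^2+\|H_2\|^2+\eps^2\|f_2\|+\eps^6.
\end{equation}
Integration gives $\Gamma(t)^2\lesssim\eps^4+\eps^2\int_0^tz^2$.

For the low frequencies, write $u\cdot\nabla\tilde\vr=\div(u\tilde\vr)-\tilde\vr\div u^\ap-\tilde\vr\div\tilde u$. These three terms obey the bounds in \eqref{classes} for $\div H_2$, $f_1$ and $f_2$, respectively. Lemma \ref{low} yields
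\[
\|V^\flat\|_{L^\infty_t}\lesssim\eps^{9/4},\qquad\|\jq^{-1}V^\flat\|_{L^2_t}^2\lesssim\eps^4+\eps^2\int_0^tz^2.
\]
By \eqref{zest} and Gronwall's lemma, $z+\Gamma\lesssim\eps^2$. Since $\mathcal F\lesssim\mathcal G+\|V^\flat\|^2$, inequality \eqref{Lyap} also gives $\mathcal F\lesssim\eps^{9/2}$. For small $\eps$, both bounds in \eqref{boot} are strictly improved. By continuity and Lemma \ref{local}, the solution exists on $[0,T]$ and $z(T)\lesssim\eps^2$.

\emph{Step 4. Conclusion.} Returning to the physical coordinates multiplies $L^2$ norms by $\eta^{-1/2}=K^{-1/2}\eps^{-1}$. Hence
\[
\|(U^{in},d^{in}-e_1)\|_{H^n}\le C_nK^{-1/2},
\]
where $C_n$ is independent of $K$, $\tau_0$ and $\eps$ as long as $\eta\le1$. By \eqref{angle}, $\p_xd_2=\cos\phi\,\p_x\phi=\eps\Phi_q+O(\eps^2)$ in $H^3(\R^2_{x,Y})$. Therefore
\[
\|\nabla d(T)\|_{H^s}\ge K^{-1/2}\big(\|\Phi_q(\tau_0)\|_{L^2_YH^s_q}-C(K,\tau_0)\eps\big).
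\]
Choose first $K$ large, then $\tau_0$ large according to \eqref{grow}, and finally $\eps$ small.
\end{proof}

\section{The optimal range: Proof of Theorem \ref{T4}}\label{S7}

\begin{proposition}\label{coeff}
If $s>\frac N2$ and $(\mathrm G_s)$ holds, then either \eqref{D} holds or $\lambda_1=\lambda_2=0$.
\end{proposition}

\begin{proof}
Take $\vr^{in}=0$, $u^{in}=0$, $d^{in}=e_1$ and $\omega^{in}=\eps w_0$, where $w_0\in H^\infty$ is orthogonal to $e_1$. By \eqref{bound}, $\|U\|_\infty=O(\eps)$ and $\|d-e_1\|_\infty=O(\eps t)$. So a weak limit of $U/\eps$ solves the linearized system and satisfies \eqref{bound}.

Fix a unit vector $e$. Define a symmetric matrix $\mathsf V$ and a linear map $\mathsf C$ by
\[
\cR_{e_1}(v\otimes e,w)=v\cdot\mathsf Vv+2v\cdot\mathsf Cw-\lambda_1|w|^2\qquad(w\perp e_1).
\]
By \eqref{P}, $\mathsf V>0$. At the frequency $\Lambda e$, put $r=\hat\vr$, $v=i\Lambda\hat u$, $w=\hat\omega$ and $\hat F=if\otimes e$. By the symmetry noted in Section \ref{S2}, the linearized system is
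\begin{align*}
r'&=-e\cdot v,&\Lambda^{-2}v'&=c_*^2re-\mathsf Vv-\mathsf Cw,\\
f'&=\Lambda w,&w'&=-\Lambda f-\mathsf C^\top v+\lambda_1w.
\end{align*}
Concentrating $\hat w_0$ near $\pm\Lambda e$, we find that the solution with $w(0)=b\perp e_1$ and all other data zero satisfies
\[
\sup_t|(r,w,f)|^2+\int_0^\infty|v|^2dt\le C|b|^2,
\]
uniformly in $\Lambda$.

The functions $r$ and $z_\pm=(w\pm if)e^{\mp i\Lambda t}$ are bounded in $H^1(0,T)$ for each $T$. Along a sequence $\Lambda\to\infty$ they converge locally uniformly; let $z$ be the limit of $z_+$. Then
\[
re^{-i\Lambda t}\rightharpoonup0,\qquad we^{-i\Lambda t}\rightharpoonup\tfrac12z,\qquad ve^{-i\Lambda t}\rightharpoonup v_*\in L^2(0,\infty).
\]
Passing to the limit in the equations gives
\[
v_*=-\tfrac12\mathsf V^{-1}\mathsf Cz,\qquad z=e^{-t\mathsf K/2}b,\qquad\mathsf K=-\lambda_1I-\mathsf C^\top\mathsf V^{-1}\mathsf C.
\]
Since $z$ is bounded for every $b$, we have $\mathsf K\ge0$. If $\mathsf Kb=0$ with $b\ne0$, then $v_*\in L^2$ forces $\mathsf Cb=0$, and hence $\lambda_1=0$.

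So if $\lambda_1\ne0$, the Schur complement $\mathsf K$ is positive definite for every $e$, which is \eqref{D}. If $\lambda_1=0$, then $\mathsf K\ge0$ forces $\mathsf C=0$ for every $e$, that is, $\lambda_2=0$.
\end{proof}

\begin{proposition}\label{rough}
Property $(\mathrm G_s)$ fails for $0\le s\le\frac N2$.
\end{proposition}

\begin{proof}
We place a director wave in a small bubble of low but positive density.

\emph{Step 1. A linear wave.} Let $0<\beta<1$. Choose $\vr_*\in C_c^\infty$ with $\beta-1\le\vr_*\le0$ and $\vr_*=\beta-1$ near the origin, such that $\alpha=\|\vr_*\|_{\dot H^s}$ is as small as we please. For $s<\frac N2$, a narrow bump will do. For $s=\frac N2$, take the average of many widely separated dilates of one bump.

Let $\Theta$ solve $(1+\vr_*)\Theta_{tt}=\Delta\Theta$ with $\Theta_t(0)=0$ and $\Theta(0)=a\Theta_1(\cdot/b)$. Here $\Theta_1\ne0$ is a fixed smooth function supported in the unit ball, and $a$ is chosen so that $\|\nabla\Theta(0)\|_{\dot H^s}=\alpha$. For small $b$, the wave stays in the region $\{1+\vr_*=\beta\}$ until the time $t_*=b\sqrt\beta$. Thus
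\[
\|\Theta_t(t_*)\|_{\dot H^s}=\beta^{-1/2}\big\||D|\sin(b|D|)\Theta(0)\big\|_{\dot H^s}=c_1\beta^{-1/2}\alpha,
\]
where $c_1>0$ depends only on $\Theta_1$ and $s$.

\emph{Step 2. Concentration.} For large $\Lambda$, take the smooth datum
\begin{gather*}
\vr^{in}=\vr_*(\Lambda x),\qquad u^{in}=\omega^{in}=0,\\
d^{in}=e_1\cos\phi+e_2\sin\phi,\qquad\phi=\Lambda^{-1}\Theta(0,\Lambda x).
\end{gather*}
Use $(\Lambda t,\Lambda x)$ as new variables, without changing the values of $U$. Then $\nabla d=F/\Lambda$, the equations for $\vr$ and $F$ in \eqref{sys} are unchanged, and
\begin{align*}
\rho D_tu&=\Lambda\div S_d(\nabla u,0)+\div\big(S_d(0,\omega)+\Sigma(F)-(p(\rho)-p(1))I\big),\\
\rho D_t\omega&=\div F+g_d(\nabla u,\Lambda^{-1}\omega)+\Lambda^{-1}(|F|^2-\rho|\omega|^2)d.
\end{align*}
Let $U_*=(\vr_*,0,\Theta_te_2,e_2\otimes\nabla\Theta)$. We argue on a subinterval of $[0,t_*]$ on which $\|U-U_*\|_{H^3}\le1$ and $\rho\ge\beta/2$. Constants may depend on $U_*$, but not on $\Lambda$.

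Divide the momentum equation by $\rho$, apply $\p^\gamma$ with $|\gamma|=0$ or $3$, and test with $\rho\,\p^\gamma u$. Lemma \ref{coercive} and \eqref{Moser} give
\begin{align*}
\tfrac d{dt}\|\sqrt\rho\,u\|_2^2+c\Lambda\|\nabla u\|_2^2&\lesssim\Lambda^{-1},\\
\tfrac d{dt}\|\sqrt\rho\,\nabla^3u\|_2^2+c\Lambda\|\nabla^4u\|_2^2&\lesssim\Lambda\|\nabla u\|_{H^3}\|\nabla u\|_{H^2}+\|\nabla u\|_{H^3}.
\end{align*}
Interpolate $\|\nabla u\|_{H^2}$ between $\|\nabla u\|_2$ and $\|\nabla^4u\|_2$, and add a large multiple of the first inequality to the second. This yields
\[
\|u\|_{L^\infty H^3}^2+\Lambda\|\nabla u\|_{L^2H^3}^2\lesssim\Lambda^{-1}.
\]
The transport estimate now gives $\|\vr-\vr_*\|_{H^3}\lesssim\Lambda^{-1/2}$. The $H^3$ energy estimate for the symmetric hyperbolic system satisfied by the error in $(\omega,F)$ then gives $\|U-U_*\|_{H^3}\lesssim\Lambda^{-1/2}$. For large $\Lambda$, the solution therefore exists and obeys this bound on all of $[0,t_*]$.

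In the original variables we conclude that, for large $\Lambda$,
\[
\|U^{in}\|_{H^s}\le3\alpha\Lambda^{s-N/2}\le3\alpha,\qquad\|\omega(t_*/\Lambda)\|_{H^s}\ge\tfrac12c_1\beta^{-1/2}\alpha\Lambda^{s-N/2}.
\]
As $\beta$ and $\alpha$ are arbitrarily small, this contradicts $(\mathrm G_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $s>\frac N2$ and \eqref{D} holds, then $(\mathrm G_s)$ follows from Step 1 of Section \ref{S4}, because $H^s\subset B^\sigma_1$. For $s\le\frac N2$ it fails for all coefficients, by Proposition \ref{rough}. Finally, suppose that $(\mathrm G_s)$ holds for some $s>\frac N2$ while \eqref{D} fails. Then $\lambda_1=\lambda_2=0$ by Proposition \ref{coeff}. This is excluded by assumption if $N=3$, and by Theorem \ref{T3} if $N=2$.
\end{proof}

\end{document}
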